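\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\title{Sharp rate and range of eigenvector convergence for minors of unitarily invariant infinite random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{Naj18}, Najnudel proves that for a unitarily invariant infinite Hermitian matrix, the spectral projections of the minors attached to a fixed set of extreme eigenvalues converge almost surely, entry by entry. We find the exact speed of this convergence, which is a law of the iterated logarithm with an explicit constant, and we determine how deep in the spectrum it persists. To each simple limiting eigenvalue $x$ corresponds an explicit number $\Delta(x)$ such that, in large dimension $n$, the angle between the eigenvector and its limit is of order $\min(1,\Delta(x)/\sqrt n)$. The constants are absolute, and no assumption is made on the invariant measure. For the Circular Unitary Ensemble coupled by virtual isometries, it follows that the $k$-th eigenvector is close to its limit if and only if $k=o(\sqrt n)$, while the critical range for simultaneous convergence is $|k|\le n^{3/8}$.
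\end{abstract}

\section*{Introduction}

Let $M=(m_{j,k})_{j,k\ge1}$ be a random infinite Hermitian matrix, and let $M_n$ be its top-left $n\times n$ minor. The law of $M$ is called {\it central} if the law of each $M_n$ is invariant under conjugation by $U(n)$. By the work of Pickrell \cite{Pic91} and of Olshanski and Vershik \cite{OV96}, every central measure is a mixture of {\it ergodic} ones. Under an ergodic measure, $M$ is the sum of a scalar, a multiple of the Gaussian Unitary Ensemble, and a compensated series of rank one matrices $x_\ell\,\xi^{(\ell)}\xi^{(\ell)*}$, where the $\xi^{(\ell)}$ are independent Gaussian sequences. The numbers $x_\ell$ are the almost sure limits of the extreme eigenvalues of $M_n/n$ \cite{OV96,BO01}. Najnudel \cite{Naj18} has shown that the sequences $\xi^{(\ell)}$ are the limits of the corresponding eigenvectors. His theorem concerns fixed coordinates and a fixed interval away from zero, and it gives no rate.

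More is known for one central measure, whose image by the Cayley transform is the coupling of the Circular Unitary Ensembles (CUE) by {\it virtual isometries} \cite{BNN13}. There, Maples, Najnudel and Nikeghbali \cite{MNN13,MNN19} prove the convergence of each fixed eigenvector. They also show that the $k$-th renormalized eigenangle converges to the $k$-th point of a sine-kernel process, with error $O((1+k^2)n^{-1/3+\varepsilon})$ for $|k|\le n^{1/4}$. With another coupling, available for all circular $\beta$-ensembles, Valk\'o and Vir\'ag \cite{VV17} obtain the error $(1+k^2)n^{-1/2+\varepsilon}$, and uniform convergence of the eigenangles for $|k|\le n^{1/4}/\log^2n$. Kwak \cite{Kwa26} has recently constructed a coupling which removes the logarithmic factors from their Hilbert--Schmidt estimate.

When there is no Gaussian component and the $x_\ell$ are positive and summable, $M_n$ is a shifted Gram matrix, and for a given $n$ the question is close to principal component analysis. Fluctuations of spectral projections of kernel matrices are studied by Koltchinskii \cite{Kol98} and by Bae and Polonik \cite{BP26}. Non-asymptotic bounds are due to Jirak and Wahl \cite{JW18} and to Stankewitz and Wahl \cite{SW26}. These bounds involve the sum of the first powers of the ratios $|x_j/(x-x_j)|$, which is infinite for the CUE. Conditions for the consistency of sample eigenvectors, and critical limits, are studied in the recent preprint \cite{SR26}. For spiked models with a limiting bulk, the position of an outlier, the overlap of its eigenvector and the associated phase transition are classical \cite{BBP05,Pau07,BGN11}. The functions $\theta_n$ and $\Delta$ introduced below are the analogues of the formulas found there.

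The purpose of this paper is to give the sharp quantitative form of the theorem of \cite{Naj18}, for all central measures. We prove an error bound with absolute constants which holds for all the minors simultaneously, a matching lower bound, and an exact law of the iterated logarithm. For the CUE, we deduce the critical ranges of indices for the eigenvectors, and the error $|k|n^{-1/2+\varepsilon}$ for the eigenangles up to $|k|=n^{1/2-\varepsilon}$.

The main idea is to remove the rows and columns of $M$ one at a time, starting from infinity, while moving a real spectral parameter so that three statistics of the resolvent are almost backward martingales. This is a discrete relative of the method of characteristics used for Dyson Brownian motion, see for example \cite{HL19}.

\section{Ergodic central measures and statement of the results}

We identify scalars with multiples of the identity. We write $\|\cdot\|$ for the operator norm (the Euclidean norm for vectors) and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The letters $C$ and $\kappa$ denote positive absolute constants, respectively large and small, which may change from line to line. Our starting point is the following known result.

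\begin{proposition}[\cite{Pic91,OV96,BO01}]\label{known}
Every central measure is a mixture of the laws of the matrices
\begin{equation}\label{model}
m_{j,k}=\gamma_1\delta_{j,k}+\sqrt{\gamma_2}\,G_{j,k}+\sum_{\ell}x_\ell\big(\xi^{(\ell)}_j\overline{\xi^{(\ell)}_k}-\delta_{j,k}\big).
\end{equation}
Here $\gamma_1\in\mathbb R$, $\gamma_2\ge0$, $(x_\ell)$ is a finite or infinite square-summable family of non-zero reals, $G$ is an infinite GUE matrix with $\E|G_{j,k}|^2=1$, and the $\xi^{(\ell)}_j$ are i.i.d.\ standard complex Gaussian variables independent of $G$. Under \eqref{model}, almost surely,
$$\Tr M_n/n\to\gamma_1,\qquad \Tr M_n^2/n^2\to\gamma_2+\sum_\ell x_\ell^2,$$
and for every interval $I$ at positive distance from zero whose endpoints are not among the $x_\ell$, the number of eigenvalues of $M_n/n$ in $I$ tends to $\#\{\ell:x_\ell\in I\}$.
\end{proposition}

From now on, $M$ is given by \eqref{model}. A general central measure is handled by conditioning on the parameters. Let $\Sigma_{n,a,b}(I)$ be $n$ times the $(a,b)$ entry of the spectral projection of $M_n/n$ on $I$. The main theorem of \cite{Naj18} states that for $I$ as in Proposition \ref{known}, almost surely,
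\begin{equation}\label{source}
\Sigma_{n,a,b}(I)\underset{n\to\infty}{\longrightarrow}\Sigma_{\infty,a,b}(I):=\sum_{x_\ell\in I}\xi_a^{(\ell)}\overline{\xi_b^{(\ell)}}.
\end{equation}
We will not use this result. For $c\ne0$, we define
$$\theta_n(c):=nc+\gamma_1+\frac{\gamma_2}{c}+\sum_{x_\ell\ne c}\frac{x_\ell^2}{c-x_\ell},\qquad
\Delta(c)^2:=\frac{\gamma_2}{c^2}+\sum_{x_\ell\neq c}\frac{x_\ell^2}{(c-x_\ell)^2}.$$

An interval $I$, possibly reduced to one point, is {\it admissible} if it is at positive distance from zero and contains at least one $x_\ell$. We then put $J:=\{\ell:x_\ell\in I\}$, $r:=\#J$, and
$$\Delta_I^2:=\max_{\ell\in J}\Big(\frac{\gamma_2}{x_\ell^2}+\sum_{j\notin J}\frac{x_j^2}{(x_\ell-x_j)^2}\Big),$$
so that $\Delta_{\{x\}}=\Delta(x)$. Let $p$ be the number of $x_\ell$ which $I$ separates from zero. The eigenvalues of $M_n$ {\it attached to $I$} are those of ranks $p+1,\dots,p+r$, counted from the top if $I$ is positive and from the bottom if $I$ is negative.

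We denote by $P_{n,I}$ the orthogonal projection on the span of the corresponding eigenvectors. We set $P_{n,I}=0$ if $p+r>n$, or if an attached eigenvalue is equal to one which is not attached. Finally, $Q_{n,I}$ is the orthogonal projection on the span of the vectors $\xi^{(\ell)}_{[n]}:=(\xi^{(\ell)}_j)_{j\le n}$, $\ell\in J$. In the setting of \eqref{source}, Proposition \ref{known} gives $\Sigma_{n,a,b}(I)=n(P_{n,I})_{a,b}$ for $n$ large.

\begin{theorem}\label{upper}
Let $I$ be admissible, and let $n$ and $t\ge1$ satisfy $rt(1+\Delta_I)^2\le\kappa n$. With probability at least $1-Ce^{-t}$,
$$\sup_{m\ge n}\|P_{m,I}-Q_{m,I}\|_2^2\le C\,\frac{rt\,\Delta_I^2}{n}.$$
If $I=\{x\}$, then on the same event, for all $m\ge n$, the eigenvalues of $M_m$ attached to $x$ are within $C|x|m\sqrt{rt/n}$ of $\theta_m(x)$.
\end{theorem}

The next theorem shows that $\Delta$ is the right quantity, and that no other function of the minor approximates $\xi^{(\ell)}$ essentially better than the eigenvector. Angles are taken between complex lines.

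\begin{theorem}\label{lower}
Let $x_\ell$ be a simple point of the family, let $n\ge2$, and let $V\in\mathbb C^n\setminus\{0\}$ be any measurable function of $M_n$. Then
$$\PP\Big[\sin\angle\big(V,\xi^{(\ell)}_{[n]}\big)\ge\kappa\min\Big(1,\frac{\Delta(x_\ell)}{\sqrt n}\Big)\Big]\ge\frac13.$$
\end{theorem}

\begin{remark}\label{criterion}
For $r=1$, $\|P_{n,I}-Q_{n,I}\|_2^2$ is twice the squared sine of the angle between the eigenvector and $\xi^{(\ell)}_{[n]}$. Since the constants are absolute, the simple point $x_\ell$ and all the parameters may depend on $n$. The two theorems then show that {\it this angle tends to zero in probability if and only if $\Delta(x_\ell)^2=o(n)$}. We prove the converse only for simple points, and we do not claim that the dependence on $r$ in Theorem \ref{upper} is optimal.
\end{remark}

For a fixed interval, we obtain the exact almost sure speed in \eqref{source}. Define a symmetric array by $\omega_{\ell,j}=-1$ if $\ell,j\in J$, by $\omega_{\ell,j}=\omega_{j,\ell}=x_j/(x_\ell-x_j)$ if $\ell\in J$ and $j\notin J$, and by $\omega_{\ell,j}=0$ otherwise. Put
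\begin{align*}
v_{a,b}&:=\sum_{\ell,j}\omega_{\ell,j}^2|\xi_a^{(\ell)}|^2|\xi_b^{(j)}|^2+\gamma_2\sum_{\ell\in J}\frac{|\xi_a^{(\ell)}|^2+|\xi_b^{(\ell)}|^2}{x_\ell^2},\\
w_{a,b}&:=\sum_{\ell,j}\omega_{\ell,j}^2\,\xi_a^{(\ell)}\overline{\xi_b^{(\ell)}}\xi_a^{(j)}\overline{\xi_b^{(j)}}+2\gamma_2\delta_{a,b}\sum_{\ell\in J}\frac{|\xi_a^{(\ell)}|^2}{x_\ell^2}.
\end{align*}

\begin{theorem}\label{lil}
Let $I$ be an admissible interval whose endpoints are not among the $x_\ell$. For all $a,b\ge1$, almost surely,
$$\limsup_{n\to\infty}\sqrt{\frac n{\log\log n}}\;\big|\Sigma_{n,a,b}(I)-\Sigma_{\infty,a,b}(I)\big|=\sqrt{v_{a,b}+|w_{a,b}|}\in(0,\infty).$$
If $x_\ell$ is simple, the eigenvalue attached to it is almost surely $x_\ell\|\xi^{(\ell)}_{[n]}\|^2+O(n^\varepsilon)$ for all $\varepsilon>0$.
\end{theorem}

Theorem \ref{upper} also makes \eqref{source} uniform in the coordinates and in the interval, which may approach zero.

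\begin{proposition}\label{uniform}
Let $(I_k)_{k\ge1}$ be admissible intervals containing $r_k$ points, and put $L_{k,n}:=\log(k\log n)$. Almost surely, for $n$ large and for all $k$ such that $r_k(1+\Delta_{I_k})^2L_{k,n}\le\kappa n$,
\begin{gather*}
\|P_{n,I_k}-Q_{n,I_k}\|_2^2\le Cr_k\Delta_{I_k}^2L_{k,n}/n,\\
\max_{a,b\le n}\big|n(P_{n,I_k})_{a,b}-\Sigma_{\infty,a,b}(I_k)\big|\le C(1+\Delta_{I_k})\frac{(r_k\log(kn))^{3/2}}{\sqrt n}.
\end{gather*}
\end{proposition}

We use two simple facts. First, an $n\times r$ standard Gaussian matrix $\Xi$ satisfies
\begin{equation}\label{gram}
\|\Xi^*\Xi-n\|\le C\big(\sqrt{n(r+\tau)}+r+\tau\big)
\end{equation}
with probability at least $1-2e^{-\tau}$, by the usual net argument \cite[Section 4.6]{Ver18}. Second, let $X$ be a Hermitian matrix of size $n\ge2$ and rank at most $q$, whose law is invariant under conjugation. Then
\begin{equation}\label{entries}
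\max_{a,b}|X_{a,b}|\le 2q\tau\|X\|/n
\end{equation}
with probability at least $1-n^2e^{-\tau}$. Indeed, as in \cite{Naj18}, $X$ has the law of $U\Lambda U^*$ with $\Lambda$ diagonal and $U$ an independent Haar matrix, and $\PP[|U_{j,k}|^2>2\tau/n]=(1-2\tau/n)_+^{n-1}\le e^{-\tau}$.

\begin{proof}[Proof of Proposition \ref{uniform}]
Apply Theorem \ref{upper} to $I_k$ in dimension $2^j$, $j\geq 2$, with $t=2\log(kj)$, whenever its hypothesis holds. The exceptional probabilities are summable in $(k,j)$. For $2^j\le n<2^{j+1}$ and $n\ge16$ we have $t\le4L_{k,n}$, so the Borel--Cantelli lemma gives the first bound.

Let $\Xi$ have columns $\xi^{(\ell)}_{[n]}$, $x_\ell\in I_k$. The matrix $X=nP_{n,I_k}-\Xi\Xi^*$ has an invariant law and rank at most $2r_k$, and
$$\|X\|\le n\|P_{n,I_k}-Q_{n,I_k}\|+\|\Xi^*\Xi-n\|.$$
The second bound follows from \eqref{gram} and \eqref{entries} with $\tau=4\log(kn)$, and from the Borel--Cantelli lemma.
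\end{proof}

We now specialize to the CUE. Let $M$ follow the central measure under which each $u_n=(M_n-i)(M_n+i)^{-1}$ is Haar distributed. By \cite{BO01}, we then have $\gamma_2=0$ and $x_k=-1/(\pi y_k)$, where $\dots<y_{-1}<0<y_1<\dots$ is a sine-kernel process of intensity one. Let $\dots<y^{(n)}_{-1}<0<y^{(n)}_1<\dots$ be the eigenangles of $u_n$, extended periodically and multiplied by $n/2\pi$.

For $1\le|k|\le n$, the eigenvalue of $M_n$ attached to $x_k$ is $-\cot(\pi y_k^{(n)}/n)$. Let $V_{n,k}$ be a corresponding eigenvector of norm $\sqrt n$, and let $\phi_{n,k}$ be its angle with $\xi^{(k)}_{[n]}$.

\begin{theorem}\label{cue}
Let $0<\varepsilon<1/4$.
\begin{enumerate}
\item[(i)] For a deterministic sequence with $1\le|k_n|\le n$, we have $\phi_{n,k_n}\to0$ in probability if and only if $k_n=o(\sqrt n)$.
\item[(ii)] Almost surely, $\max_{|k|\le n^{3/8-\varepsilon}}\phi_{n,k}\to0$, and for $n$ large and $1\le|k|\le n^{3/8-\varepsilon}$,
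$$\max_{a,b\le n}\big|(V_{n,k})_a\overline{(V_{n,k})_b}-\xi_a^{(k)}\overline{\xi_b^{(k)}}\big|\le|k|^{4/3}n^{-1/2+\varepsilon}.$$
If $K_n\le n$ and $K_n/n^{3/8}\to\infty$, then $\max_{|k|\le K_n}\phi_{n,k}$ does not tend to zero in probability.
\item[(iii)] Almost surely, $|y_k^{(n)}-y_k|\le|k|n^{-1/2+\varepsilon}$ for $n$ large and $1\le|k|\le n^{1/2-\varepsilon}$. For each fixed $k$, almost surely,
$$\limsup_{n\to\infty}\sqrt{\frac{n}{2\log\log n}}\;|y_k^{(n)}-y_k|=|y_k|.$$
\end{enumerate}
\end{theorem}

\section{Preliminary bound on the resolvent}

All our theorems rest on the following estimate. Let $\Xi$ be an array with infinitely many rows and $r$ columns of i.i.d.\ standard complex Gaussian variables, independent of $M$. Let $\Xi_m$ consist of its first $m$ rows.

\begin{proposition}\label{key}
There is an absolute constant $\kappa_0>0$ with the following property. Let $c\ne0$ be different from all the $x_\ell$, put $\Delta=\Delta(c)$, and let $t\ge1$ satisfy $t(1+\Delta)^2\le\kappa_0n$. With probability at least $1-Ce^{-t}$, for all $m\ge n$:
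\begin{enumerate}
\item[(a)] $\theta_m(c)$ is not an eigenvalue of $M_m$, and the number of eigenvalues $\lambda$ such that $(\lambda-\theta_m(c))/c>0$ is $\#\{\ell:x_\ell/c>1\}$;
\item[(b)] the matrix $H_m:=mc\,(\theta_m(c)-M_m)^{-1}-1$ satisfies $|\Tr H_m|\le\Delta$ and $\Delta^2/2\le\Tr H_m^2\le2\Delta^2$;
\item[(c)] $\|H_m\Xi_m\|_2^2\le Crt\Delta^2m/n$.
\end{enumerate}
\end{proposition}

We first prove two lemmas.

\begin{lemma}\label{quad}
Let $e$ be uniform on the unit sphere of $\mathbb C^m$, and let $S$ be Hermitian with $|\Tr S|+\|S\|_2\le\nu$. Then $\E[e^*Se]=\Tr S/m$ and $\E[\exp(m|e^*Se|/(C\nu))]\le2$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, we may assume $\Tr S=0$. Write $e=g/\|g\|$ with $g$ standard Gaussian, so that $m\,e^*Se=\E[g^*Sg\,|\,e]$. If the $s_i$ are the eigenvalues of $S$ and $|h|\le1/(2\nu)$, Jensen's inequality gives
$$\E[\exp(hm\,e^*Se)]\le\prod_i\frac{\exp(-hs_i)}{1-hs_i}\le\exp(h^2\nu^2).$$
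This implies the claim.
\end{proof}

\begin{lemma}\label{mart}
Let $1\le t\le n<N$, and let $(\mathcal F_m)$ be a decreasing sequence of $\sigma$-algebras. For $n<m\le N$, let $\Gamma_m\ge1$ and $X_m$ be real $\mathcal F_{m-1}$-measurable variables such that
$$\E[e^{\Gamma_m/C_0}|\mathcal F_m]\le2,\qquad\E[X_m|\mathcal F_m]=0,\qquad|X_m|\le\Gamma_m/m.$$
Then, with $C$ depending only on $C_0$, we have with probability at least $1-Ce^{-t}$
$$\max_{n<m\le N}\Big|\sum_{j=m}^NX_j\Big|\le C\sqrt{\frac tn},\qquad\sum_{m=n+1}^N\frac{\Gamma_m^2}{m^2}\le C\frac tn.$$
\end{lemma}

\begin{proof}
For $|s|\le n/(2C_0)$, the inequality $e^x\le1+x+x^2e^{|x|}$ gives $\E[e^{sX_m}|\mathcal F_m]\le e^{Cs^2/m^2}$. The first bound follows from the maximal inequality for positive supermartingales, with $s=\pm\sqrt{nt}/(2C_0)$.

Next, we have $\Gamma_m\le2C_0\sqrt{mt}$ for all $m$, outside an event of probability at most $\sum_m2e^{-t-\sqrt m}$. Let $T_m$ be $\Gamma_m^2/m^2$ if $\Gamma_m\le2C_0\sqrt{mt}$, and zero otherwise. For $s=n/(4C_0^2)$ we have $sT_m\le\Gamma_m/(2C_0)$, so
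$$\E[e^{sT_m}|\mathcal F_m]\le1+s\,\E[T_me^{sT_m}|\mathcal F_m]\le1+Cn/m^2.$$
Hence $\E[\exp(s\sum_mT_m)]\le C$, and Markov's inequality gives the second bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
If $\Delta=0$, then $M$ is scalar and $H_m=0$, so we assume $\Delta>0$. After dividing $M$ by $c$ and adding a scalar, we may also assume $c=1$ and $\theta_m(1)=m$. This means that
\begin{equation}\label{normal}
\gamma_1+\gamma_2+\sum_\ell\frac{x_\ell^2}{1-x_\ell}=0,\qquad H_m=M_m(m-M_m)^{-1}.
\end{equation}
Put
$$D:=1+\Delta,\qquad Z_m:=\|H_m\Xi_m\|_2^2/m,\qquad\zeta:=C_1rt\Delta^2/n.$$
We will choose $C_1$ large, and then $\kappa_0\le1/C_1$ small, so that $\zeta\le r$. The implied constants below do not depend on these choices. We say that the level $m$ is {\it good} if (a) and (b) hold, $Z_m\le\zeta$, and $\|\Xi_m\|_2^2\le2rm$.

\medskip\noindent{\it The limit of large dimension.}
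By Proposition \ref{known}, almost surely, (a) holds for $m$ large, and the eigenvalues of $M_m/m$ eventually avoid a neighborhood of $1$. Moreover, for every bounded continuous $g$,
$$\Tr\big[(M_m/m)^2g(M_m/m)\big]\to\gamma_2g(0)+\sum_\ell x_\ell^2g(x_\ell).$$
Since $s/(1-s)=s+s^2/(1-s)$, we deduce from \eqref{normal} that $\Tr H_m\to0$ and $\Tr H_m^2\to\Delta^2$. As $\E[Z_m|M]=r\Tr H_m^2/m$, we also have $Z_m\to0$ in probability. Therefore the event $\Omega_N$ on which (a) holds at level $N$ and
$$|\Tr H_N|\le\Delta/2,\qquad|\Tr H_N^2-\Delta^2|\le\Delta^2/4,\qquad Z_N\le\zeta/2$$
has probability tending to one.

\medskip\noindent{\it Moving the spectral parameter.}
Let $m>n$ be a good level, and write $H=H_m$. An eigenvalue of $M_m$ in $[m-1,m)$ would give $\|H\|\ge m-1$, which contradicts (b). So $M_m$ has no eigenvalue in $[m-1,m]$, and we can define
$$A:=M_m(m-1-M_m)^{-1}=H\Big(1-\frac{1+H}m\Big)^{-1},\qquad Y:=A\Xi_m.$$
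We have $\|A\|_2\le2\Delta$ and $\|Y\|_2^2\le2m\zeta$. Inverting the relation between $A$ and $H$ gives
$$H=A\Big(1-\frac{1+A}{m+A}\Big)=A-\frac{A+A^2}m+\frac{A^2(1+A)}{m(m+A)}.$$
The square of the bracket is $1-2(1+A)/m+O(D^2/m^2)$ in operator norm. Consequently,
\begin{equation}\label{shift}
\begin{aligned}
\Tr H&=\Tr A-\tfrac1m\Tr(A+A^2)+O(\Delta^2D/m^2),\\
\Tr H^2&=\Tr A^2-\tfrac2m\Tr(A^2+A^3)+O(\Delta^2D^2/m^2),\\
mZ_m&=\|Y\|_2^2-\tfrac2m\Tr\big(Y^*(1+A)Y\big)+O(\zeta D^2/m).
\end{aligned}
\end{equation}
In particular, $\Tr A=O(\Delta)$. We also introduce the Hermitian matrix
$$F:=YY^*+(\Xi_m+Y)Y^*A+AY(\Xi_m+Y)^*.$$
Since $A\Xi_m=Y$, its trace is $\|Y\|_2^2+2\Tr(Y^*(1+A)Y)$. The last line of \eqref{shift} then gives
\begin{equation}\label{traceF}
\|Y\|_2^2-\Tr F/m=(m-1)Z_m+O(\zeta D^2/m).
\end{equation}

Each of the following matrices $S$ satisfies $|\Tr S|+\|S\|_2=O(\nu(S))$:
$$\begin{array}{c|ccccc}
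S&A^j\ (j=1,2,3)&YY^*&\Xi_m\Xi_m^*&AYY^*A&F\\\hline
\nu(S)&\Delta^j&m\zeta&mr&m\zeta\Delta^2&m(\zeta+\Delta\sqrt{r\zeta})
\end{array}$$
Let $e$ be the last basis vector of $\mathbb C^m$. Summing over these seven matrices, put
$$\Gamma_m:=1+\sum_S\frac{m|e^*Se|}{\nu(S)},\qquad[S]:=e^*Se-\frac{\Tr S}m.$$

The group $U(m)$ acts on the first $m$ indices by $(M,\Xi)\mapsto(UMU^*,U\Xi)$, and this action preserves the law. Let $\mathcal F_m$ be the $\sigma$-algebra of invariant events. It decreases with $m$, and it contains the event that the level $m$ is good. The variables $e^*Se$ are $\mathcal F_{m-1}$-measurable. Conditioning on $\mathcal F_m$ is averaging over $U(m)$, which amounts to replacing $e$ by a uniform unit vector. By Lemma \ref{quad},
\begin{equation}\label{cond}
\E\big[[S]\,\big|\,\mathcal F_m\big]=0,\qquad\E[\exp(\Gamma_m/C_0)|\mathcal F_m]\le2
\end{equation}
for an absolute $C_0$. At a level which is not good, we set $\Gamma_m=1$ and $[S]=0$.

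\medskip\noindent{\it Removing the last row and column.}
Suppose in addition that $\eta:=D\Gamma_m/m\le1/2$. The numbers $a_j:=e^*A^je$ satisfy $|a_j|\le\Delta^j\Gamma_m/m$, so $|a_1|\le\eta\le1/2$. The matrix $R:=1+A=(m-1)(m-1-M_m)^{-1}$ therefore has $e^*Re=1+a_1>0$.

By the Schur complement formula, $m-1-M_{m-1}$ is invertible and has as many negative eigenvalues as $m-1-M_m$. Since $M_m$ has no eigenvalue in $[m-1,m]$, property (a) holds at level $m-1$. The same formula shows that $1+H_{m-1}$, extended by zero on $e$, is equal to $R-Ree^*R/(1+a_1)$. Hence
\begin{align*}
\Tr H_{m-1}&=\Tr A-\frac{a_1+a_2}{1+a_1},\\
\Tr H_{m-1}^2&=\Tr A^2-2\,\frac{a_2+a_3}{1+a_1}+\Big(\frac{a_1+a_2}{1+a_1}\Big)^2,
\end{align*}
and $H_{m-1}\Xi_{m-1}$ consists of the first $m-1$ rows of $Y-Ae\rho$, where $\rho$ is the row vector $e^*(\Xi_m+Y)/(1+a_1)$. Comparing the traces with \eqref{shift}, we get
\begin{equation}\label{step12}
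\begin{aligned}
\Tr H_{m-1}-\Tr H_m&=-[A]-[A^2]+O(\Delta\eta^2),\\
\Tr H_{m-1}^2-\Tr H_m^2&=-2[A^2]-2[A^3]+O(\Delta^2\eta^2).
\end{aligned}
\end{equation}
Using $\rho=e^*(\Xi_m+Y)-a_1\rho$, we also find
\begin{align*}
(m-1)Z_{m-1}&=\|Y-Ae\rho\|_2^2-\|e^*Y-a_1\rho\|^2\\
&=\|Y\|_2^2-e^*Fe+2a_1\operatorname{Re}\big(\rho Y^*(1+A)e\big)+(a_2-a_1^2)\|\rho\|^2.
\end{align*}
Here $\|\rho\|^2=O(r\Gamma_m)$, $\|Y^*e\|^2\le\zeta\Gamma_m$ and $\|Y^*Ae\|^2\le\zeta\Delta^2\Gamma_m$. As $\zeta\le r$, the last two terms are $O((r\Delta^2+\zeta)\Gamma_m^2/m)$, and so is the error in \eqref{traceF}. Thus
\begin{equation}\label{step3}
Z_{m-1}-Z_m=-\frac{[F]}{m-1}+O\Big((r\Delta^2+\zeta)\frac{\Gamma_m^2}{m^2}\Big).
\end{equation}

\medskip\noindent{\it Backward induction.}
The main terms in \eqref{step12} and \eqref{step3} are centered, by \eqref{cond}. They are bounded by $C\Gamma_m/m$ times $\Delta D$, $\Delta^2D$ and $\zeta+\Delta\sqrt{r\zeta}$ respectively. Fix $N>n$, and apply Lemma \ref{mart} to these three sequences, divided by the corresponding factors. With probability at least $1-Ce^{-t}$, its conclusions hold for all three, and Chernoff's bound also gives $\|\Xi_m\|_2^2\le2rm$ for all $m\ge n$. In particular $D\Gamma_m/m\le C\sqrt{\kappa_0}\le1/2$ for $n<m\le N$.

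We work on the intersection of this event with $\Omega_N$, on which the level $N$ is good. Suppose that the levels $m,\dots,N$ are good, with $m>n$. Then (a) holds at level $m-1$. Summing \eqref{step12} and \eqref{step3} over these levels gives, for $j=1,2$,
$$|\Tr H_{m-1}^j-\Tr H_N^j|\le C\Delta^j\big(D\sqrt{t/n}+D^2t/n\big)\le C\sqrt{\kappa_0}\,\Delta^j,$$
and
$$Z_{m-1}-Z_N\le C(\zeta+\Delta\sqrt{r\zeta})\sqrt{\frac tn}+C(r\Delta^2+\zeta)\frac tn\le C\zeta\big(\sqrt{\kappa_0}+C_1^{-1/2}\big).$$
For $C_1$ large and $\kappa_0$ small, the level $m-1$ is therefore good. By induction, all the levels $n,\dots,N$ are good with probability at least $\PP[\Omega_N]-Ce^{-t}$. Letting $N\to\infty$ ends the proof.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{secupper}

By symmetry, we assume that $I$ is positive. Let $x_-\le x_+$ be the smallest and largest $x_\ell$, $\ell\in J$, and write $\Delta=\Delta_I$. Let $\Xi$ have columns $\xi^{(\ell)}$, $\ell\in J$, and let $B$ be obtained from \eqref{model} by deleting the terms $\ell\in J$. Then $B$ is independent of $\Xi$, and
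$$M_m+\sigma=B_m+\Xi_mX\Xi_m^*,\qquad X:=\operatorname{Diag}(x_\ell)_{\ell\in J},\qquad\sigma:=\Tr X.$$
Let $\theta_m^B$ and $\Delta_B$ be the functions associated with the parameters of $B$. The function $\Delta_B^2$ is convex on $[x_-,x_+]$, so it is at most $\Delta^2$ there. Note also that $(\theta_m^B)'=m-\Delta_B^2$. We put $\theta_\pm:=\theta_m^B(x_\pm)$.

\medskip\noindent{\it Localization of the eigenvalues.}
Let $\delta:=C_2\sqrt{rt/n}$ and $c_\pm:=x_\pm(1\pm\delta)$. We choose $C_2\ge1$ large, and then $\kappa$ small enough to have $\delta(1+\Delta)\le1/10$. For $j\notin J$,
$$\frac{x_\pm}{|x_\pm-x_j|}=\Big|1+\frac{x_j}{x_\pm-x_j}\Big|\le1+\Delta.$$
So $|c-x_j|\ge|x_\pm-x_j|/2$ for $c$ between $x_\pm$ and $c_\pm$. It follows that $[c_-,c_+]$ contains no $x_j$ with $j\notin J$, and that $\Delta_B^2\le4\Delta^2\le m$ on this interval.

For $\ell\in J$ we have $x_\ell/|c_\pm-x_\ell|\le1/\delta$. Hence
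$$\Delta(c_\pm)^2\le4\Delta^2+r/\delta^2=4\Delta^2+n/(C_2^2t),$$
and Proposition \ref{key} applies to $M$ at the points $c_\pm$. It also applies to $(B,\Xi)$ at the points $x_\pm$. By \eqref{gram}, with $\tau$ a small multiple of $m$, we may further assume that $\|\Xi_m^*\Xi_m-m\|\le m/2$ for all $m\ge n$. All these events hold together with probability at least $1-Ce^{-t}$. We now work on their intersection and fix $m\ge n$.

By (a), $M_m$ has exactly $p$ eigenvalues above $\theta_m(c_+)$, and exactly $p+r$ above $\theta_m(c_-)$. The eigenvalues between these two numbers are thus exactly those attached to $I$, and $P_{m,I}$ has rank $r$. Moreover,
$$\theta_m(c_\pm)+\sigma=\theta_m^B(c_\pm)+c_\pm\sum_{\ell\in J}\frac{x_\ell}{c_\pm-x_\ell},$$
and $r/\delta\le\delta m$. So for each attached eigenvalue $\lambda$, the number $\mu=\lambda+\sigma$ satisfies
\begin{equation}\label{loc}
\theta_--3\delta mx_-\le\mu\le\theta_++3\delta mx_+.
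\end{equation}
If $I=\{x\}$, then $\theta_\pm=\theta_m(x)$ and $\sigma=rx\le\delta mx$. This proves the statement on the eigenvalues.

\medskip\noindent{\it The eigenvectors.}
Let $R_\pm:=mx_\pm(\theta_\pm-B_m)^{-1}$ and $H_\pm:=R_\pm-1$. An eigenvector $v$ for an attached eigenvalue satisfies $(\mu-B_m)v=\Xi_mz_0$, with $z_0=X\Xi_m^*v$. We claim that there is a multiple $z$ of $z_0$ such that
\begin{equation}\label{claim}
\|v-\Xi_mz\|^2\le4\|H_-\Xi_mz\|^2+4\|H_+\Xi_mz\|^2.
\end{equation}

Suppose first that $\mu=\theta_\pm+smx_\pm$ for one choice of the sign, with $|s|\le3\delta$. By (b), $\|sR_\pm\|\le3\delta(1+\sqrt2\Delta)\le1/2$. As $\mu-B_m=mx_\pm R_\pm^{-1}(1+sR_\pm)$, we obtain
\begin{equation}\label{vector}
v=\Xi_mz+(1+sR_\pm)^{-1}H_\pm\Xi_mz,\qquad z=\frac{z_0}{mx_\pm(1+s)},
\end{equation}
which gives \eqref{claim}.

By \eqref{loc}, the only other case is $\theta_-<\mu<\theta_+$. By (a), $B_m$ has exactly $p$ eigenvalues above each of $\theta_-$ and $\theta_+$, hence none in $[\theta_-,\theta_+]$. Put $b_\pm:=\theta_\pm-mx_\pm$. Since $(\theta_m^B)'\le m$, we have $b_+\le b_-<\theta_-$. Now $H_\pm=h_\pm(B_m)$, and $v=\Xi_mz+f(B_m)\Xi_mz$ for $z=z_0/(\mu-b_-)$, where
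$$h_\pm(y)=\frac{y-b_\pm}{\theta_\pm-y},\qquad f(y)=\frac{y-b_-}{\mu-y}.$$
We have $|f|\le|h_-|$ below $\theta_-$, and $|f|\le|h_+|$ above $\theta_+$. So \eqref{claim} holds again.

Let the columns of $\mathcal V$ be orthonormal eigenvectors for the $r$ attached eigenvalues, and let the columns of $\mathcal Z$ be the corresponding vectors $z$. By \eqref{claim} and (c),
$$\|\mathcal V-\Xi_m\mathcal Z\|_2^2\le Cm\,\frac{rt\Delta^2}n\,\|\mathcal Z\|^2\le C\kappa m\|\mathcal Z\|^2.$$
Hence $\sqrt{m/2}\,\|\mathcal Z\|\le\|\Xi_m\mathcal Z\|\le1+C\sqrt{\kappa m}\,\|\mathcal Z\|$, which gives $\|\mathcal Z\|\le2/\sqrt m$ for $\kappa$ small. As $P_{m,I}$ and $Q_{m,I}$ have the same rank,
$$\|P_{m,I}-Q_{m,I}\|_2^2=2\|(1-Q_{m,I})\mathcal V\|_2^2\le2\|\mathcal V-\Xi_m\mathcal Z\|_2^2\le C\frac{rt\Delta^2}n.$$
This completes the proof of Theorem \ref{upper}.

\section{Proof of Theorem \ref{lower}}

We may assume $x_\ell>0$ and $\Delta:=\Delta(x_\ell)>0$. We pass to a dimension $N\ge n$ in which Section \ref{secupper} applies, and we construct there a second copy of $\xi^{(\ell)}$ which cannot be distinguished from the first by looking at $M_N$. Put $N:=\max(n,\lceil C_3(1+\Delta)^2\rceil)$, where $C_3$ is a large absolute constant, and $\xi:=\xi^{(\ell)}_{[N]}$. Considering separately the cases $N=n$ and $N>n$, we see that
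\begin{equation}\label{Nn}
\Delta/\sqrt N\ge\kappa\min(1,\Delta/\sqrt n).
\end{equation}

We apply Section \ref{secupper} in dimension $N$ to $I=\{x_\ell\}$, with $t$ an absolute constant for which the exceptional probability is at most $0.01$. By \eqref{vector}, the attached eigenvector is proportional to $\xi+q$, where
$$q=(1+sR)^{-1}H\xi,\qquad\|sR\|\le C/\sqrt{C_3}.$$
The matrix $H$ is independent of $\xi$. Given $H$, the variable $\|H\xi\|^2$ is a weighted sum of independent exponential variables, with mean $\Tr H^2$. Its Laplace transform shows that it is smaller than $\beta\Tr H^2$ with probability at most $e\beta$. Also, $\E[|\xi^*H\xi|^2|H]=(\Tr H)^2+\Tr H^2$. Using (b), we deduce that with probability at least $0.9$, the above description holds and
$$\kappa\Delta\le\|H\xi\|\le C\Delta,\qquad|\xi^*H\xi|\le C\Delta,\qquad N/2\le\|\xi\|^2\le2N,$$
with constants which do not depend on $C_3$. For $C_3$ large, $\|q\|\le\|\xi\|/4$, and the component of $q$ orthogonal to $\xi$ has norm at least $\kappa\Delta/2$. So the angle $\phi$ between $\xi$ and the eigenvector satisfies
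\begin{equation}\label{phi}
\kappa\Delta/\sqrt N\le\sin\phi\le1/3\quad\text{with probability at least }0.9.
\end{equation}

Let $O:=1-2P_{N,I}$ and $\xi':=O\xi$. The matrix $O$ is unitary and commutes with $M_N$. If $U$ is an independent Haar matrix, then so is $UO$, and
$$(UM_NU^*,U\xi')=\big((UO)M_N(UO)^*,UO\xi\big).$$
The laws of $(M_N,\xi)$ and $(M_N,\xi')$ are both invariant under $U(N)$, so this identity shows that they are equal. On the event \eqref{phi}, $\sin\angle(\xi,\xi')=\sin2\phi\ge\sin\phi$.

Let $T:\mathbb C^N\to\mathbb C^n$ be the projection on the first $n$ coordinates. Let $\chi$ be the condition number of its restriction to the plane spanned by $\xi$ and $\xi'$, when these vectors are not collinear. Then
$$\sin\angle(T\xi,T\xi')\ge\chi^{-1}\sin\angle(\xi,\xi').$$
By invariance, this plane is uniformly distributed, so it has the law of the range of an $N\times2$ Gaussian matrix $g$. In this representation, $\chi$ is at most the product of the condition numbers of $g$ and $Tg$. The condition number of a $k\times2$ Gaussian matrix is almost surely finite for $k\ge2$, and it tends to one as $k\to\infty$. Hence $\PP[\chi>C]\le0.1$, uniformly in $N\ge n\ge2$.

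With \eqref{Nn} and \eqref{phi}, we get
$$\sin\angle(T\xi,T\xi')\ge2\kappa\min(1,\Delta/\sqrt n)$$
with probability at least $0.8$. The sine of the angle is a distance on lines. So on this event, one of $\sin\angle(V,T\xi)$ and $\sin\angle(V,T\xi')$ is at least $\kappa\min(1,\Delta/\sqrt n)$. These two variables have the same law, because $V$ is a function of $M_N$. Each of them thus reaches this value with probability at least $0.4$, which proves the theorem.

\section{Proof of Theorem \ref{lil}}

We write $X_n=\widetilde O(n^\beta)$ if, almost surely, $\|X_n\|=O(n^{\beta+\varepsilon})$ for all $\varepsilon>0$. By the Borel--Cantelli lemma, this holds as soon as $\|X_n\|$ is $O(n^\beta)$ in every $L^q$, $q<\infty$. In this section, implied constants may depend on the parameters.

\medskip\noindent{\it Expansion at one point.}
We first take $I=\{x\}$ and use the notation of Section \ref{secupper}, with $m=n$ and $t=2\log n$. By the Borel--Cantelli lemma, the estimates of that section hold for all large $n$. Define
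$$W_{j,k}:=\frac{\sqrt{\gamma_2}}xG_{j,k}+\sum_{\ell\notin J}d_\ell\big(\xi_j^{(\ell)}\overline{\xi_k^{(\ell)}}-\delta_{j,k}\big),\qquad d_\ell:=\frac{x_\ell}{x-x_\ell}.$$
Scaling and shifting $M$ affect neither $W$ nor the projections. We may thus assume that $x=1$ and that the parameters of $B$ satisfy \eqref{normal}. We drop the index $n$ on matrices. Since $H=(n-B)^{-1}B$,
$$H-\frac Wn=\frac Rn\,E,\qquad E:=\frac{BW}n-(W-B).$$
By \eqref{normal} and the identity $d_\ell-x_\ell=x_\ell d_\ell$,
$$(W-B)_{j,k}=\gamma_2\delta_{j,k}+\sum_{\ell\notin J}x_\ell d_\ell\,\xi_j^{(\ell)}\overline{\xi_k^{(\ell)}}.$$
Given $(\xi_j^{(\ell)},\xi_k^{(\ell)})_\ell$, the products $B_{j,i}W_{i,k}$, $i\ne j,k$, are i.i.d.\ with exactly this mean. The entries of $B$ and $W$ have finite moments of all orders, since they are Gaussian polynomials of degree two. By the Marcinkiewicz--Zygmund inequality, the entries of $E$ are $O(n^{-1/2})$ in every $L^q$, so $\|E\|_2$ is $O(n^{1/2})$ in every $L^q$.

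The matrices $E$, $B$, $W$ are independent of $\Xi$. The traces and Hilbert--Schmidt norms of $B$ and $W$ are $O(n)$ in every $L^q$. Taking Gaussian moments in $\Xi$, we get
\begin{equation}\label{sizes}
E\Xi=\widetilde O(n^{1/2}),\qquad W\Xi,\ B\Xi,\ \Xi^*W\Xi,\ \Xi^*B\Xi=\widetilde O(n).
\end{equation}
As $\|R\|=O(1)$, it follows that $H\Xi=W\Xi/n+\widetilde O(n^{-1/2})$.

In \eqref{vector} we have $s=\widetilde O(n^{-1/2})$, and we have seen that $\|\mathcal Z\|\le2/\sqrt n$. Thus
$$\mathcal V=(\Xi+W\Xi/n)\mathcal Z+\widetilde O(n^{-1}).$$
Since $\mathcal V$ is an isometry and $\|\Xi+W\Xi/n\|=O(\sqrt n)$, we have $\|\mathcal Z^{-1}\|=O(\sqrt n)$. So $P_{n,\{x\}}$ is the projection on the range of
$$\Phi:=\mathcal V\mathcal Z^{-1}=\Xi+W\Xi/n+\widetilde O(n^{-1/2}).$$
Put $S:=\Xi^*\Xi/n-1=\widetilde O(n^{-1/2})$. By \eqref{sizes}, $\Phi^*\Phi/n=1+S+\widetilde O(n^{-1})$. Therefore
\begin{equation}\label{expansion}
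nP_{n,\{x\}}=\Phi(\Phi^*\Phi/n)^{-1}\Phi^*=\Xi\Xi^*-\Xi S\Xi^*+\frac{W\Xi\Xi^*+\Xi\Xi^*W}n+\mathcal R,
\end{equation}
with $\mathcal R=\widetilde O(1)$. The matrix $\mathcal R$ defined by \eqref{expansion} is Hermitian, has rank at most $3r$, and has an invariant law. By \eqref{entries}, its entries are $\widetilde O(n^{-1})$.

If $r=1$, write $\xi=\Xi$. The eigenvector is $v=\xi+\widetilde O(1)$, and its eigenvalue satisfies
$$\lambda+1=\|\xi\|^2+\xi^*Bv/\xi^*v=\|\xi\|^2+\widetilde O(1),$$
by \eqref{sizes}. Undoing the normalization gives the last statement of the theorem.

\medskip\noindent{\it Summation over the interval.}
We return to the interval $I$ of the theorem. For $n$ large, $\Sigma_{n,a,b}(I)$ is the sum of the $(a,b)$ entries of \eqref{expansion} over the distinct points $x$ of the family in $I$. For two such points $x\ne x'$, the cross terms combine through $x'/(x-x')+x/(x'-x)=-1$. We obtain
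$$\Sigma_{n,a,b}(I)-\Sigma_{\infty,a,b}(I)=\frac1n\sum_{\max(a,b)<i\le n}Y_i+\widetilde O(n^{-1}),$$
where
$$Y_i:=\sum_{\ell,j}\omega_{\ell,j}\,\xi_a^{(\ell)}\big(\overline{\xi_i^{(\ell)}}\xi_i^{(j)}-\delta_{\ell,j}\big)\overline{\xi_b^{(j)}}
+\sum_{\ell\in J}\frac{\sqrt{\gamma_2}}{x_\ell}\big(G_{a,i}\xi_i^{(\ell)}\overline{\xi_b^{(\ell)}}+\xi_a^{(\ell)}\overline{\xi_i^{(\ell)}}G_{i,b}\big).$$
Given $(\xi_a^{(\ell)},\xi_b^{(\ell)})_\ell$, the $Y_i$ are i.i.d.\ and centered. The variables $g_{\ell,j}=\overline{\xi_i^{(\ell)}}\xi_i^{(j)}-\delta_{\ell,j}$ are orthonormal, and $\overline{g_{\ell,j}}=g_{j,\ell}$. So the conditional means of $|Y_i|^2$ and $Y_i^2$ are $v_{a,b}$ and $w_{a,b}$. Here $v_{a,b}$ is almost surely finite because $\sum\omega_{\ell,j}^2<\infty$, and positive because $J\ne\emptyset$.

The conditional variance of $\operatorname{Re}(e^{i\psi}Y)$, for $Y$ one of these variables, has maximum $(v_{a,b}+|w_{a,b}|)/2$ over $\psi\in\mathbb R$. We conclude by applying the Hartman--Wintner law of the iterated logarithm for $\psi$ in finer and finer finite subsets of $[0,2\pi]$.

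\section{Proof of Theorem \ref{cue}}

We condition on the parameters, on which the implied constants may depend, as well as on $\varepsilon$. Since $\gamma_2=0$,
$$\Delta\Big(-\frac1{\pi y}\Big)^2=\sum_{y_\ell\ne y}\frac{y^2}{(y-y_\ell)^2}.$$
We write $\Delta_k=\Delta(x_k)$. Almost surely, the sine-kernel process has the following three properties.
\begin{itemize}
\item $y_k/k\to1$ as $|k|\to\infty$.
\item The number of points in $[j,j+1]$ is $O(\log(2+|j|))$. Indeed, this number is a sum of independent Bernoulli variables with total mean one, so it has exponential moments.
\item For each $\beta>0$, the distance from $y_k$ to the other points is at least a constant times $|k|^{-1/3-\beta}$. Indeed, the two-point function is $O(|y-y'|^2)$, so the expected number of pairs in $[j,j+2]$ at distance less than $|j|^{-1/3-\beta}$ is $O(|j|^{-1-3\beta})$, which is summable.
\end{itemize}
The second property gives, for $0<\delta\le1$,
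\begin{equation}\label{sumsq}
\sum_{|y_\ell-y|\ge\delta}(y-y_\ell)^{-2}=O\big(\delta^{-2}\log(2+|y|)\big).
\end{equation}

\medskip\noindent{\it Proof of (i).}
Under the Palm measure, the sequence of gaps is stationary. The law of the gaps of the process itself is obtained by biasing by the length of the gap containing the origin, so these two laws are equivalent. The variables $\sum_{\ell\ne k}(y_k-y_\ell)^{-2}$ are finite, positive, and identically distributed under the first law. They are therefore tight in $(0,\infty)$ under the second. Hence the family $\Delta_k/|k|$ is tight in $(0,\infty)$, and (i) follows from Theorems \ref{upper} and \ref{lower}, as in Remark \ref{criterion}.

\medskip\noindent{\it Proof of (ii).}
By \eqref{sumsq} and the third property, $\Delta_k=O(|k|^{4/3+\varepsilon/2})$. Proposition \ref{uniform}, applied to the intervals $\{x_1\},\{x_{-1}\},\{x_2\},\dots$, gives the almost sure statements.

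For the converse, we use Soshnikov's theorem \cite{Sos05}: the smallest gap of the process in an interval of length $L$, multiplied by $L^{1/3}$, converges in law as $L\to\infty$. Since $K_n^{4/3}/\sqrt n\to\infty$, the interval $[K_n/4,K_n/2]$ contains a gap smaller than $K_n/(4\sqrt n)$ with probability tending to one. So, with probability tending to one, there is an index $k\le K_n$, depending only on the parameters, such that $\Delta_k\ge\sqrt n$. By Theorem \ref{lower}, we then have $\sin\phi_{n,k}\ge\kappa$ with conditional probability at least $1/3$.

\medskip\noindent{\it Proof of (iii).}
Let $1\le|k|\le n^{1/2-\varepsilon}$ and $\delta:=|k|n^{-1/2+\varepsilon/2}\le n^{-\varepsilon/2}$. By the second property, there are real numbers $y^-<y_k<y^+$, within $O(\delta\log n)$ of $y_k$, and at distance at least $\delta$ from all the points of the process. For $n$ large, they have the sign of $k$ and are of order $|k|$.

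Put $c^\pm:=-1/(\pi y^\pm)$. By \eqref{sumsq}, $\Delta(c^\pm)^2=O(n^{1-\varepsilon}\log n)$. We apply Proposition \ref{key}(a) with $t=n^{\varepsilon/4}$, and the Borel--Cantelli lemma. Almost surely, for $n$ large and all such $k$, the eigenvalue attached to $x_k$ lies between $\theta_n(c^-)$ and $\theta_n(c^+)$. For $y=y^\pm$ and $c=c^\pm$,
$$|\theta_n(c)-nc|\le|\gamma_1|+\frac1\pi\sum_\ell\frac{|y|}{|y_\ell|\,|y_\ell-y|}=O\Big(\frac{\log^2n}\delta\Big).$$
Indeed, the ranges $|y_\ell|\le|y|/2$, $|y|/2<|y_\ell|\le2|y|$ and $|y_\ell|>2|y|$ contribute $O(\log n)$, $O(\delta^{-1}\log n+\log^2n)$ and $O(1)$ respectively. Thus $\theta_n(c^\pm)$ has the sign of $c^\pm$, and
$$\frac n\pi\arctan\frac{-1}{\theta_n(c^\pm)}=y^\pm+O\Big(\frac{k^2\log^2n}{n\delta}+\frac{|k|^3}{n^2}\Big)=y^\pm+O(\delta).$$
As $y_k^{(n)}$ lies between these two numbers, $|y_k^{(n)}-y_k|=O(\delta\log n)$. This is less than $|k|n^{-1/2+\varepsilon}$ for $n$ large.

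Finally, for fixed $k$, the last statement of Theorem \ref{lil} gives
$$y_k^{(n)}=\frac{n\,y_k}{\|\xi^{(k)}_{[n]}\|^2}+\widetilde O(n^{-1}).$$
The law of the iterated logarithm for $\|\xi^{(k)}_{[n]}\|^2$, a sum of $n$ independent standard exponential variables, completes the proof.

\end{document}
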